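\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dq}{\overline{\partial}}
\newcommand{\dd}{i\partial\overline{\partial}}
\newcommand{\cd}{\check{\delta}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Dom}{Dom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Extension of $L^2$-cohomology classes]{Extension of $L^2$-cohomology classes on weakly pseudoconvex K\"ahler manifolds}
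\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on a weakly pseudoconvex K\"ahler manifold, cohomology classes extend from singular hypersurfaces and, more generally, from non-reduced subspaces defined by multiplier ideals. The $L^2$-estimate holds with any constant larger than the optimal one. The metrics may have arbitrary quasi-plurisubharmonic singularities, and their curvature need only be partially semipositive. This answers a question of Cao, Demailly and Matsumura. The proof replaces the Hausdorff property of cohomology, which fails in this setting, by a contraction argument.
\end{abstract}

\maketitle

\section{Introduction}

The general extension theorems of Ohsawa--Takegoshi type for cohomology classes are proved by solving a $\dq$-equation approximately. The error is then removed by using that the cohomology groups are Hausdorff. This is the case on compact and on holomorphically convex manifolds. It can fail on weakly pseudoconvex manifolds \cite{Ka}, although these are the natural setting for $L^2$-estimates.

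For a singular hypersurface, Ruppenthal, Samuelsson Kalm and Wulcan \cite{RSW} expressed the extension problem through an adjunction formula for the Grauert--Riemenschneider canonical sheaf. Their extension theorem concerns compact K\"ahler manifolds and line bundles with smooth metrics, and it comes without an estimate.

In this paper we solve the extension problem on all weakly pseudoconvex K\"ahler manifolds, for singular metrics and for subspaces of any codimension, and we determine the best constant.

\medskip
To state the results, let $(M,\omega)$ be a connected K\"ahler manifold of dimension $n$, and fix $0\le q\le n-1$. We write a metric on a line bundle $L$ as $e^{-\vp}$ and call $\vp$ a weight. Its multiplier ideal sheaf is $\I(\vp)$, and $\K_M(L,\vp)=\K_M\otimes L\otimes\I(\vp)$. We use Berndtsson's positivity condition \cite{B}.

\begin{defn}
For a real $(1,1)$-current $\Theta$, write $\Theta\succeq0$ if $\Theta\wedge\omega^q\ge0$. A weight $\vp$ is {\bf $q$-semipositive} if it is quasi-plurisubharmonic (quasi-psh) and $\dd\vp\succeq0$. We call $M$ {\bf $q$-pseudoconvex} if it has a smooth exhaustion function $\Phi$ with $\dd\Phi\succeq0$.
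\end{defn}

For a form, $\Theta\succeq0$ means that the sum of the $q+1$ smallest eigenvalues is non-negative. Compact and weakly pseudoconvex manifolds are $q$-pseudoconvex for every $q$.

Let $\iota:V\hookrightarrow M$ be a reduced hypersurface, defined by a section $s$ of $[V]$, and put $V^*=\Reg V$. Let $F$ be a line bundle with a quasi-psh weight $\phi$ which is not identically $-\infty$ on any component of $V$. The twisted Grauert--Riemenschneider sheaf $\K_V(F,\phi)$ consists of the holomorphic $F$-valued $(n-1)$-forms on $V^*$ that are locally square-integrable for $e^{-\phi}$ up to $\Sing V$. In Section~\ref{sec:adj} we construct an exact sequence
\begin{equation}\label{eq:adj}
0\to\K_M(F,\phi)\to\A\overset{\Psi}{\longrightarrow}\iota_*\K_V(F,\phi)\to0,
\end{equation}
where $\Psi$ is the residue, $\eta=\frac{ds}{s}\wedge\Psi(\eta)$. For smooth $\phi$ this is the adjunction sequence of \cite[Theorem 1.1]{RSW}. It induces the adjunction map
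$$\Psi_V:H^q(M,\A)\to H^q\big(V,\K_V(F,\phi)\big)=H^{n-1,q}_{(2)}(V^*,F,\phi).$$

\begin{thm}\label{thm:V}
Let $M$ be $q$-pseudoconvex and let $\lambda$ be a smooth weight on $[V]$. Assume that $\phi$ and $\phi-\delta\lambda$ are $q$-semipositive for some $\delta>0$. Then $\Psi_V$ is surjective.

Assume moreover that $|s|^2e^{-\lambda}\le1$. Let $u$ be a $\dq$-closed square-integrable $F$-valued $(n-1,q)$-form on $V^*$, and let $\ve>0$. Then $[u]$ has a preimage under $\Psi_V$ whose image in $H^q(M,\K_M(F\otimes[V],\phi+\lambda))$ is represented by a form $U$ with
$$\int_M|U|^2e^{-\phi-\lambda}\le2\pi\Big(1+\frac1\delta\Big)\int_{V^*}|u|^2e^{-\phi}+\ve.$$
\end{thm}

This contains \cite[Theorem 1.7]{RSW}, see Remark~\ref{rem:RSW}. We deduce it from two results about arbitrary subspaces. The first is our main theorem.

\begin{thm}\label{thm:main}
Let $M$ be $q$-pseudoconvex, let $\vp$ be a quasi-psh weight on $L$, and let $\psi\in L^1_{loc}(M)$ be locally bounded above. Assume that on each relatively compact open set there is $\delta>0$ such that $\vp+\psi$ and $\vp+(1+\delta)\psi$ are $q$-semipositive. Then
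$$H^{q+1}\big(M,\K_M(L,\vp+\psi)\big)\to H^{q+1}\big(M,\K_M(L,\vp)\big)$$
is injective. Equivalently, the restriction map
\begin{equation}\label{eq:res}
H^q\big(M,\K_M(L,\vp)\big)\to H^q\big(M,\K_M(L,\vp)/\K_M(L,\vp+\psi)\big)
\end{equation}
is surjective.
\end{thm}

For holomorphically convex $M$ and semipositive curvature currents, this is due to Cao, Demailly and Matsumura \cite{CDM} when $\psi$ has neat analytic singularities, and to Zhou and Zhu \cite{ZZ1} in general. The weakly pseudoconvex case was left open in \cite{CDM}; see the footnote in their Section~1.

A class in the target of \eqref{eq:res} is represented by an $(n,q)$-form $g\in L^2_{loc}(\vp)$ with $\dq g\in L^2_{loc}(\vp+\psi)$. We measure it by an averaged form of Ohsawa's norm,
$$|g|_\psi^2=\sup_{K\Subset M}\ \limsup_{a\to0^+}\ a\int_K|g|^2e^{-\vp-\psi+a\psi}.$$
This is at most the usual quantity, defined by the upper limit of the integrals of $|g|^2e^{-\vp-\psi}$ over $K\cap\{-t-1<\psi<-t\}$.

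\begin{thm}\label{thm:est}
In Theorem~\ref{thm:main}, assume that $\psi\le0$ and that one $\delta$ works on all of $M$. Let $k>0$ be smooth, non-decreasing and integrable on $(-\infty,0]$. If $|g|_\psi<\infty$ and $\ve>0$, there is a $\dq$-closed form $U\in L^2_{loc}(\vp)$ whose class is mapped to $[g]$ by \eqref{eq:res}, such that
$$\int_M|U|^2\,k(\psi)\,e^{-\vp-\psi}\le\Big(\frac{k(0)}\delta+\int_{-\infty}^0k+\ve\Big)|g|_\psi^2.$$
If $\inf_x\,(1-x)^2k(x)>0$, one can take $\ve=0$.
\end{thm}

The constants are optimal, see Example~\ref{ex:sharp}. We do not know whether $\ve=0$ is possible for every $k$.

Qing, Zhou and Zhu \cite{QZZ} recently proved such an estimate, without $\ve$, for holomorphically convex $M$ and semipositive curvature. They also announce an optimal extension theorem for smooth $\dq$-closed forms on weakly pseudoconvex K\"ahler manifolds, which we have not seen. For smooth hypersurfaces and smooth metrics, there are earlier results with non-optimal constants by Koziarz \cite{Ko} ($V$ compact), Berndtsson \cite{B} ($M$ compact), McNeal and Varolin \cite{MV} ($M$ Stein), and Chen and Rao \cite{CR} ($M$ weakly pseudoconvex, with a strict curvature inequality).

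Theorem~\ref{thm:main} also gives an injectivity theorem of Koll\'ar type, cf.\ \cite{O,FM}.

\begin{cor}\label{cor:inj}
Let $M$ be $q$-pseudoconvex, let $\phi,\lambda$ be quasi-psh weights on line bundles $F,G$, and let $s\ne0$ be a holomorphic section of $G$ with $|s|^2e^{-\lambda}$ locally bounded. If $\phi$ and $\phi-\delta\lambda$ are $q$-semipositive for some $\delta>0$, then multiplication by $s$ maps $H^{q+1}(M,\K_M(F,\phi))$ injectively to $H^{q+1}(M,\K_M(F\otimes G,\phi+\lambda))$.
\end{cor}

As in \cite{CDM}, we use a cut-off along $\psi$ and strong openness to produce approximate solutions $f=v+\dq u$. There, $u$ may blow up as the error $v$ tends to zero. Our main observation is that smoothing followed by a cut-off contracts both $v$ and $u$, up to a term that is independent of them. Each step shrinks the domain, but the cost is only polynomial. Iteration therefore removes $v$ and keeps $u$ bounded.

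\medskip
Section~\ref{sec:prel} contains the analytic tools. Section~\ref{sec:adj} treats the sequence \eqref{eq:adj} and is needed only for Theorem~\ref{thm:V}. The three theorems are proved in Section~\ref{sec:ext}, and Section~\ref{sec:ex} gives two examples.

\section{Some preliminaries}\label{sec:prel}

\subsection{$L^2$-cohomology with singular weights}

Let $W$ be $M$ or a hypersurface, $m=\dim W$ and $W^*=\Reg W$. We put $\|f\|_\vp^2=\int|f|^2e^{-\vp}$, with volume form $\omega^m/m!$. For an $(m,0)$-form this is $\int i^{m^2}f\wedge\bar f\,e^{-\vp}$. In inequalities, weights are regarded as functions by means of a fixed smooth metric. We write $M_c=\{\Phi<c\}$. Two known results will be used throughout.

\smallskip\noindent
{\bf (H)} \cite[Th\'eor\`eme 5.1]{D}. Let $(N,\omega)$ be a K\"ahler manifold of dimension $m$ which admits some complete K\"ahler metric, and let $\dd\vp\ge c\,\omega$, $c>0$. Then each closed $(m,p)$-form $f\in L^2(\vp)$, $p\ge1$, equals $\dq u$ with $\|u\|_\vp^2\le c^{-1}\|f\|_\vp^2$.

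\smallskip\noindent
{\bf (SO)} \cite{GZ1}. If $\vp$ is psh and $h\in\I(\vp)_x$, then $h\in\I(\gamma\vp)_x$ for some $\gamma>1$.

\smallskip
Here and below, closed means $\dq$-closed. By \cite[Th\'eor\`eme 1.5]{D}, (H) applies to $W^*\cap B$ for Stein open sets $B\Subset M$. So the $(m,*)$-forms $f$ with $f,\dq f\in L^2_{loc}(\vp)$, up to $\Sing W$, form a fine resolution of $\K_W(L,\vp)$. Its cohomology is denoted by $H^{m,*}_{(2)}(W^*,L,\vp)$. The quotient of two such resolutions computes the target of \eqref{eq:res}.

\subsection{Regularization of the weights}

We will often assume that
\begin{equation}\label{eq:S}
\begin{gathered}
\vp_0\text{ is quasi-psh},\qquad\psi\le0,\\
\vp_1=\vp_0+\psi\ \text{ and }\ \vp_2=\vp_1+\delta\psi\ \text{ are $q$-semipositive}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:reg}
Assume \eqref{eq:S} near $\overline\Omega$, where $\Omega\Subset M$. There are smooth $\vp_0^\nu$ and $\psi^\nu\le0$ on $\overline\Omega$ such that, with $\vp_1^\nu=\vp_0^\nu+\psi^\nu$ and $\vp_2^\nu=\vp_1^\nu+\delta\psi^\nu$, we have $\vp_l\le\vp_l^\nu\le C$ and $\vp_l^\nu\to\vp_l$ a.e.\ for $l=0,1,2$. Moreover,
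$$\dd\vp_l^\nu+\mu_\nu\omega\succeq0\qquad(l=1,2),$$
where the functions $\mu_\nu\ge0$ are uniformly bounded and tend to $0$ a.e.
\end{lem}

\begin{proof}
By \cite[Th\'eor\`eme 9.1]{D}, a quasi-psh weight $\vp$ is the decreasing limit of smooth weights with $\dd\vp^\nu\ge\gamma^\nu$. Here the continuous forms $\gamma^\nu$ are uniformly bounded below on $\overline\Omega$ and converge a.e.\ to the absolutely continuous part of $\dd\vp$.

Apply this to $\vp_0$ and $\vp_2$, and add $1/\nu$ to $\vp_0^\nu$, so that $\vp_2<\vp_0^\nu$. By compactness, $\vp_2^\nu\le\vp_0^\nu$ on $\overline\Omega$ after passing to a subsequence of $(\vp_2^\nu)$. Put $\psi^\nu=(\vp_2^\nu-\vp_0^\nu)/(1+\delta)$. Then $\vp_1^\nu=(\delta\vp_0^\nu+\vp_2^\nu)/(1+\delta)$ is a regularization of $\vp_1$ of the same kind. For $l=1,2$, the limit of $\gamma_l^\nu$ is $\succeq0$ a.e. So we can take the least $\mu_\nu\ge0$ with $\gamma_l^\nu+\mu_\nu\omega\succeq0$ for $l=1,2$.
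\end{proof}

Suppose that weights $\kappa_\nu$ on $\Omega$ satisfy
\begin{equation}\label{eq:kappa}
\kappa-C\le\kappa_\nu\le C,\qquad\kappa_\nu\to\kappa\ \text{ a.e.}
\end{equation}
If $\|w_\nu\|_{\kappa_\nu}$ is bounded, then a subsequence converges weakly in $L^2(\Omega)$ to a form $w$ with
\begin{equation}\label{eq:weak}
\|w\|_\kappa\le\liminf\|w_\nu\|_{\kappa_\nu},\qquad
\langle w_\nu,v\rangle_{\kappa_\nu}\to\langle w,v\rangle_\kappa\quad\text{for }v\in L^2(\kappa).
\end{equation}
Indeed, let $we^{-\kappa/2}$ be a weak limit of $w_\nu e^{-\kappa_\nu/2}$. Then use that $e^{\kappa_\nu/2}\to e^{\kappa/2}$ boundedly and that $ve^{-\kappa_\nu/2}\to ve^{-\kappa/2}$ in $L^2$.

\subsection{The $\dq$-equation with an error term}

The treatment of $e_\nu$ in the next lemma follows \cite[\S5]{D}.

\begin{lem}\label{lem:dbar}
Let $\Omega=M_c$, where $c$ is a regular value of $\Phi$. Let $\kappa_\nu$ satisfy \eqref{eq:kappa}, let $\tau_\nu,A_\nu$ be positive functions and $\theta_\nu$ be $(0,1)$-forms, all smooth on $\overline\Omega$. Assume that
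\begin{equation}\label{eq:curv}
\tau_\nu\dd\kappa_\nu-\dd\tau_\nu-A_\nu^{-1}i\partial\tau_\nu\wedge\dq\tau_\nu\succeq i\bar\theta_\nu\wedge\theta_\nu-\mu_\nu\omega,
\end{equation}
where $\mu_\nu\ge0$ is uniformly bounded and tends to $0$ a.e. Let $f_\nu=\theta_\nu\wedge a_\nu+b_\nu$ be closed $(n,q+1)$-forms in $L^2(\Omega)$, with $\|a_\nu\|_{\kappa_\nu}$ bounded. Then $f_\nu=\dq w_\nu+b_\nu'+e_\nu$, where
$$\int_\Omega\frac{|w_\nu|^2e^{-\kappa_\nu}}{\tau_\nu+A_\nu}\le\|a_\nu\|^2_{\kappa_\nu},\qquad\|b_\nu'\|_{\kappa_\nu}\le\|b_\nu\|_{\kappa_\nu},$$
and $e_\nu\to0$ weakly in $L^2(\Omega)$.
\end{lem}

\begin{proof}
Fix $\nu$ and drop it from the notation. We use the twisted Bochner--Kodaira--Morrey--Kohn identity \cite[Section 2]{MV}. Its boundary term on $(n,q+1)$-forms is non-negative, because $\dd\Phi\succeq0$. By \eqref{eq:curv} and the density of smooth forms in the graph norm \cite{H}, every closed $\alpha\in\Dom\dq^*$ satisfies
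$$\|\theta^*\alpha\|^2\le\|\sqrt{\tau+A}\,\dq^*\alpha\|^2+\|\sqrt{n\mu}\,\alpha\|^2,$$
where $\theta^*$ is the adjoint of $\theta\wedge\cdot$. Let $P$ be the orthogonal projection onto $\ker\dq$ and put $b'=Pb$, so that $f-b'=P(\theta\wedge a)$. For any $\alpha\in\Dom\dq^*$ we have $\dq^*P\alpha=\dq^*\alpha$. Hence
$$|\langle f-b',\alpha\rangle|^2=|\langle a,\theta^*P\alpha\rangle|^2\le\|a\|^2\big(\|\sqrt{\tau+A}\,\dq^*\alpha\|^2+\|\sqrt{n\mu}\,P\alpha\|^2\big).$$
The Hahn--Banach theorem gives the decomposition, with $e=P(\sqrt{n\mu}\,h)$ and $\|h\|\le\|a\|$.

Now let $e$ be the limit of a subsequence of $(e_\nu)$, as in \eqref{eq:weak}. It is closed and lies in $L^2(\kappa)$. Therefore
$$\|e\|_\kappa^2=\lim\langle e_\nu,e\rangle_{\kappa_\nu}=\lim\langle h_\nu,\sqrt{n\mu_\nu}\,e\rangle_{\kappa_\nu}=0$$
by dominated convergence.
\end{proof}

\subsection{Smoothing by \v{C}ech cochains}\label{ssec:cech}

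The following lemma rests on the usual localization argument for Bergman kernels.

\begin{lem}\label{lem:hol}
Let $\vp_1,\vp_2$ be quasi-psh with $\I(\vp_1)=\I(\vp_2)$ near a compact set $K$. There is $\Gamma\in L^1(K)$ such that for small $r>0$, a.e.\ $x\in K$ and all $h$ holomorphic on the ball $B(x,r)$,
$$|h(x)|^2e^{-\vp_2(x)}\le r^{-2n-2}\,\Gamma(x)\int_{B(x,r)}|h|^2e^{-\vp_1}.$$
\end{lem}

\begin{proof}
We may assume that $K$ lies in a coordinate ball $D$, that $\vp_1$ is psh, and that $g_1,\dots,g_l$ generate $\I(\vp_1)$ on $D$. Let $\chi$ be a cut-off function for $B(x,r)$, equal to $1$ on $B(x,r/2)$. Solve $\dq v=h\dq\chi$ on $D$ by (H), with the weight $\vp_1+n\log|z-x|^2+|z|^2$. Then $H=\chi h-v$ is holomorphic on $D$, $H(x)=h(x)$, and $\|H\|^2_{\vp_1}\le Cr^{-2n-2}\|h\|^2_{\vp_1}$. By Cartan's Theorem B and the open mapping theorem, $H=\sum a_jg_j$ with $\sup_K|a_j|\le C\|H\|_{\vp_1}$. So we can take $\Gamma=C\sum|g_j|^2e^{-\vp_2}$, which is integrable on $K$.
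\end{proof}

Fix finitely many quasi-psh weights on $M$, and choose a small function $R:M\to(0,1]$ with Lipschitz constant at most $1/100$. We require that each geodesic ball $B(x,10R(x))$ is relatively compact and uniformly bi-Lipschitz to a Euclidean ball. We also require that on this ball $\dd\,d(x,\cdot)^2\ge\omega$, and $\dd\vp\ge-R(x)^{-2}\omega$ for each of the weights.

For $0<r\le1$, the Whitney construction gives a locally finite cover by balls $B_j=B(x_j,2r_j)$, $r_j=rR(x_j)$, with bounded overlap. It also gives a partition of unity $\chi_j$, supported in $B(x_j,r_j)$, with $|d\chi_j|\le C/r_j$. Balls that meet have comparable radii, and all constants are independent of $r$. The intersections $B_J=B_{j_0}\cap\dots\cap B_{j_l}$ are Stein. Put $r_J=r_{j_0}$. Adding $Cd(x_{j_0},\cdot)^2/r_J^2$ to the weight in (H), we can solve $\dq u=f$ on $W^*\cap B_J$ with
\begin{equation}\label{eq:loc}
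\|u\|_\vp\le Cr_J\|f\|_\vp.
\end{equation}

For an $l$-cochain $a$ of forms, let $\cd a$ be its coboundary and put
$$\Lambda a=\sum_J\chi_{j_0}\dq\chi_{j_1}\wedge\dots\wedge\dq\chi_{j_l}\wedge a_J.$$
Since $\sum\chi_j=1$, we have
\begin{equation}\label{eq:Lambda}
\dq\Lambda a=\Lambda\cd a+(-1)^l\Lambda\dq a.
\end{equation}
On holomorphic cocycles, $\Lambda$ induces the Dolbeault isomorphism.

\begin{lem}\label{lem:cech}
Let $\Omega\subset\Omega'$ be open sets such that every $B_j$ meeting $\Omega$ lies in $\Omega'$. Let $f\in L^2(\vp_1)$ be a closed $(m,p)$-form on $W^*\cap\Omega'$. Below, norms on the left are taken over $\Omega$ and norms on the right over $\Omega'$.

{\rm(a)} Over $\Omega$ we have $f=\Lambda\xi+\dq h$, where $\xi$ is a $p$-cocycle of $\K_W(L,\vp_1)$, $\|\Lambda\xi\|_{\vp_1}\le C\|f\|_{\vp_1}$ and $\|h\|_{\vp_1}\le Cr\|f\|_{\vp_1}$.

\noindent Suppose also that $W=M$, $\vp_2\le\vp_1$, $\I(\vp_2)=\I(\vp_1)$, and that $\Omega'$ lies in a fixed compact set. Then, with $C,N$ independent of $r,\Omega,\Omega'$:

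{\rm(b)} $\|\Lambda\xi\|_{\vp_2}\le Cr^{-N}\|f\|_{\vp_1}$.

{\rm(c)} If $f=\dq u$, then $f=\dq u'$ on $\Omega$ with $\|u'\|_{\vp_2}\le Cr^{-N}(\|u\|_{\vp_1}+\|f\|_{\vp_2})$.
\end{lem}

\begin{proof}
We use only the balls that meet $\Omega$. For $p=0$ take $\xi=f$. Otherwise, use \eqref{eq:loc} to find $l$-cochains $f^l$, $0\le l<p$, with $\dq f^0=f$ and $\dq f^l=\cd f^{l-1}$. They satisfy
$$\|f^l_J\|\le Cr_J^{l+1}\sum_{j\in J}\|f\|_{B_j}.$$
The cocycle $\cd f^{p-1}$ is holomorphic. By \eqref{eq:Lambda}, $f=\Lambda\xi+\dq h$ with $\xi=\pm\cd f^{p-1}$ and $h=\sum\pm\Lambda f^l$. On $l$-cochains, $\Lambda$ costs a factor $r_J^{-l}$, and (a) follows. Part (b) follows by applying Lemma~\ref{lem:hol} to each $\xi_J$ on $\bigcap_{j\in J}B(x_j,r_j)$.

For (c), construct $f^l$, $\xi$ and $h$ with the weight $\vp_2$. Put $b^0=f^0-u$. For $1\le l<p$, solve $\dq g^{l-1}=b^{l-1}$ by \eqref{eq:loc} with the weight $\vp_1$, and put $b^l=f^l-\cd g^{l-1}$. By induction, $\dq b^l=0$ and $\cd b^l=\cd f^l$. So $b=b^{p-1}$ is a holomorphic cochain with $\cd b=\pm\xi$, and its $\vp_1$-norm is at most $C(\|u\|_{\vp_1}+\|f\|_{\vp_2})$. Take $u'=h\pm\Lambda b$ and apply Lemma~\ref{lem:hol} to $b$.
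\end{proof}

\section{The adjunction formula}\label{sec:adj}

\subsection{The adjunction formula with a singular weight}

Let $V,s,F,\phi$ be as in the introduction. We define $\A$ as the sheaf of germs $\eta$ of $\K_M\otimes F\otimes\OO(V)$, viewed as meromorphic forms, such that in local trivializations
\begin{equation}\label{eq:A}
\int_D|\eta|^2|s|^{2a}e^{-\gamma\phi}=O(1/a)\qquad(a\to0^+)
\end{equation}
for some neighborhood $D$ and some $\gamma>1$. This is a variant of the analytic adjoint ideals of \cite{G,GL,L,C}, where related exact sequences can be found.

\begin{prop}\label{prop:adj}
The sequence \eqref{eq:adj} is exact.
\end{prop}

\begin{proof}
We work on small balls $D'\Subset D$, with $|s|<1$ and $\phi\le0$ psh. Off $\Sing V$, the measures $a|\eta|^2|s|^{2a}$ converge weakly to the measure $2\pi|\Psi(\eta)|^2$ on $V^*$. As $e^{-\phi}$ is lower semicontinuous, $\Psi(\A)\subset\K_V(F,\phi)$.

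Let $1\le\gamma<\gamma'$. If $a_0>0$ is small, then all holomorphic $h$ on $D$ satisfy
\begin{equation}\label{eq:holder}
\int_{D'}|h|^2e^{-\gamma\phi}\le C\int_D|h|^2|s|^{2a_0}e^{-\gamma'\phi}.
\end{equation}
This follows from H\"older's inequality with exponent $\gamma'/\gamma$, because small negative powers of $|s|$ are integrable and $\sup_{D'}|h|^2\le C\int_D|sh|^2$. By \eqref{eq:holder} with $\gamma=1$ and by (SO), the holomorphic germs in $\A$ are exactly those of $\K_M(F,\phi)$. This identifies $\ker\Psi$.

Let $u$ be a germ of $\K_V(F,\phi)$. By (SO) on a resolution of $V$, we have $\int_{V^*\cap D}|u|^2e^{-\gamma'\phi}<\infty$ for some $\gamma'>1$, after shrinking $D$. For $0<a\le1$, the Ohsawa--Takegoshi theorem gives $\eta_a$ with $s\eta_a$ holomorphic, $\Psi(\eta_a)=u$, and
$$\int_D|\eta_a|^2|s|^{2a}e^{-\gamma'\phi}\le\frac Ca\int_{V^*\cap D}|u|^2e^{-\gamma'\phi}.$$
(Use \cite[Theorem 2.2]{GZ2}, after removing a hypersurface through $\Sing V$ and regularizing $\phi$.) Fix $1<\gamma<\gamma'$. For $a\le a_0$, \eqref{eq:holder} shows that $\int_{D'}|\eta_a-\eta_{a_0}|^2e^{-\gamma\phi}=O(1/a)$. Hence $\eta_{a_0}$ satisfies \eqref{eq:A} on $D'$, and $\Psi$ is onto.
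\end{proof}

For smooth $\phi$, it follows that $\A$ is the full preimage of $\K_V\otimes F$ under the residue map. So it is the sheaf $\K_M\otimes F\otimes\OO(V)\otimes\mathcal J(V)$ of \cite{RSW}.

\subsection{The norm of a residue}

Let $\lambda$ be a smooth weight on $[V]$, and put $\vp=\phi+\lambda$ and $\psi=\log|s|^2-\lambda$. The next lemma is a version for singular $V$ of the generalized Siu lemma of Zhou and Zhu \cite{ZZ2}.

\begin{lem}\label{lem:siu}
Suppose that $g$ is locally a finite sum $s\sum\alpha_j\wedge\eta_j$, with smooth $(0,q)$-forms $\alpha_j$ and $\eta_j\in\A$. Then
$$|g|_\psi^2\le2\pi\int_{V^*}|g|^2|ds|^{-2}e^{-\phi},$$
where $|g|$ is the pointwise norm on $M$.
\end{lem}

\begin{proof}
Near a given compact set, let $\pi:(V',M')\to(V,M)$ be an embedded resolution. Since $\Psi(\eta_j)$ is locally square-integrable, $\pi^*\eta_j$ has at most a simple pole along $V'$ and no other poles \cite[Section 3.2]{RSW}. By a partition of unity, we may work in a polydisc in $M'$ where $V'=\{z_1=0\}$ and $\phi$ is psh; polydiscs that miss $V'$ are covered by the same argument, with $G=0$ on $\{z_1=0\}$ below. Since $\pi^*\psi\le\log|z_1|^2+C$, the pull-back of the measure $m_a=a|g/s|^2e^{a\psi}$ is at most $e^{aC}a|z_1|^{2a-2}G(z)$. Here $G$ is continuous with compact support, and $G(0,z')$ is the density of the corresponding part of $|g|^2|ds|^{-2}$ on $V'$.

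By \eqref{eq:A}, $\int_{\{\phi<-T\}}e^{-\phi}dm_a\le Ce^{-(\gamma-1)T}$, uniformly in $a$. So it suffices to treat the bounded weight $\phi_T=\max(\phi,-T)$. By upper semicontinuity and the sub-mean value inequality, the mean of $|\phi_T(z_1,z')-\phi_T(0,z')|$ over $|z_1|=t$ tends to $0$ with $t$. The measures $a|z_1|^{2a-2}i\,dz_1\wedge d\bar z_1$ are radial and tend to the point mass $2\pi$ at $0$. The lemma follows by dominated convergence in $z'$.
\end{proof}

\section{Extension of cohomology classes}\label{sec:ext}

\subsection{Cutting off approximate solutions}

\begin{lem}\label{lem:cut}
Let $\Omega=M_c$, where $c$ is a regular value, and assume \eqref{eq:S} near $\overline\Omega$ with $\delta\le1$. Let $f$ be an $(n,q+1)$-form on $\Omega$ with
$$f=\dq g=v+\dq u,\qquad g\in L^2(\vp_0),\quad u,v\in L^2(\vp_2).$$
Then for each $t\ge1$ we can write $f=\tilde v+\dq\tilde u$ on $\Omega$, with
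$$\|\tilde v\|_{\vp_1}\le Ce^{-\delta t/4}\|v\|_{\vp_2},\qquad\|\tilde u\|_{\vp_1}\le Ce^{-\delta t/4}\|u\|_{\vp_2}+Ce^t\|g\|_{\vp_0}.$$
The constant $C$ depends only on $\delta$.
\end{lem}

\begin{proof}
Regularize by Lemma~\ref{lem:reg}. Let $\sigma(x)=\delta/(1-x)$ for $x\le0$, so that $0<\sigma\le1$, $0<\sigma'\le\delta$ and $\sigma''=2\delta(1-x)^{-3}$. For $\kappa_\nu=\vp_1^\nu+\sigma(\psi^\nu)$ we have
$$\dd\kappa_\nu=\Big(1-\frac{\sigma'}\delta\Big)\dd\vp_1^\nu+\frac{\sigma'}\delta\,\dd\vp_2^\nu+\sigma''\,i\partial\psi^\nu\wedge\dq\psi^\nu.$$
Thus \eqref{eq:curv} holds with $\tau_\nu=A_\nu=1$ and $\theta_\nu=\sigma''(\psi^\nu)^{1/2}\,\dq\psi^\nu$.

Fix a smooth function $0\le\chi\le1$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put $\chi_\nu=\chi(\psi^\nu+t)$ and $y_\nu=\chi_\nu u+(1-\chi_\nu)g$. Then
$$f-\dq y_\nu=\dq\chi_\nu\wedge(g-u)+\chi_\nu v=\theta_\nu\wedge a_\nu+b_\nu,$$
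where $b_\nu=\chi_\nu v$. The form $a_\nu$ is supported in $\{-t-1\le\psi^\nu\le-t\}$ and satisfies $|a_\nu|\le Ct^{3/2}|g-u|$. Now
$$e^{-\vp_1^\nu}\le e^{-\delta t}e^{-\vp_2}\ \text{ on }\{\psi^\nu\le-t\},\qquad e^{-\vp_1^\nu}\le e^{t+1}e^{-\vp_0}\ \text{ on }\{\psi^\nu\ge-t-1\}.$$
Hence $\|b_\nu\|_{\kappa_\nu}\le e^{-\delta t/2}\|v\|_{\vp_2}$ and
$$\|y_\nu\|_{\kappa_\nu}+\|a_\nu\|_{\kappa_\nu}\le Ct^{3/2}\big(e^{-\delta t/2}\|u\|_{\vp_2}+e^{t/2}\|g\|_{\vp_0}\big).$$
Lemma~\ref{lem:dbar} gives $f=b_\nu'+\dq(y_\nu+w_\nu)+e_\nu$. Let $\tilde v$ and $\tilde u$ be weak limits of $b_\nu'$ and $y_\nu+w_\nu$, and use \eqref{eq:weak}.
\end{proof}

\subsection{The injectivity theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\vp_0=\vp$ and $\vp_1=\vp+\psi$. Let $f\in L^2_{loc}(\vp_1)$ be an $(n,q+1)$-form with $f=\dq g$, $g\in L^2_{loc}(\vp_0)$. We have to find a primitive in $L^2_{loc}(\vp_1)$.

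\smallskip
\emph{Step 1: sublevel sets.} Fix a regular value $c_1$ of $\Phi$. Choose regular values $c_j$ with $j^{-2}\le c_{j+1}-c_j\le2j^{-2}$, and put $\Omega_j=M_{c_j}\subset M_{c_1+4}$. We work on $M_{c_1+5}$. After subtracting a constant from $\psi$, \eqref{eq:S} holds near its closure.

Replacing $\delta$ by $\vartheta\delta$, $0<\vartheta<1$, replaces $\vp_2$ by $(1-\vartheta)\vp_1+\vartheta\vp_2$ and preserves \eqref{eq:S}. Apply (SO) and H\"older's inequality to finitely many local generators of $\I(\vp_1)$. Since small powers of $e^{-\vp_2}$ are locally integrable, a small $\vartheta$ achieves
\begin{equation}\label{eq:equal}
\I(\vp_2)=\I(\vp_1),\qquad\delta\le1.
\end{equation}
By Lemma~\ref{lem:cech}(a), after subtracting $\dq h$ from $f$ and $h$ from $g$, we may also assume that $f\in L^2(\vp_2)$ on $M_{c_1+4}$. The constants below may depend on $f$ and $g$, but not on $j,u,v$.

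Suppose that $f=v+\dq u$ on $\Omega_{j+1}$, with $u,v\in L^2(\vp_1)$. We apply Lemma~\ref{lem:cech} twice, with $r$ a small fixed multiple of $j^{-2}$. By (a) and (b), $v=v'+\dq h$ with $v'\in L^2(\vp_2)$ on the sublevel set halfway between $\Omega_j$ and $\Omega_{j+1}$. Then (c), applied to $f-v'=\dq(u+h)$, gives $f=v'+\dq u'$ on $\Omega_j$, where
$$\|v'\|_{\vp_2}\le Cj^{4N}\|v\|_{\vp_1},\qquad\|u'\|_{\vp_2}\le Cj^{4N}\big(\|u\|_{\vp_1}+\|v\|_{\vp_1}+1\big).$$
Next use Lemma~\ref{lem:cut} on $\Omega_j$ with $t=N'\log j+C'$, where $N'=16N/\delta$ and $C'$ is large. We obtain $f=\tilde v+\dq\tilde u$ on $\Omega_j$, with
\begin{equation}\label{eq:contract}
\|\tilde v\|_{\vp_1}\le\tfrac12\|v\|_{\vp_1},\qquad\|\tilde u\|_{\vp_1}\le\tfrac12\big(\|u\|_{\vp_1}+\|v\|_{\vp_1}\big)+Cj^{N'}.
\end{equation}

Start with $(v,u)=(f,0)$ on $\Omega_{l+1}$ and apply \eqref{eq:contract} for $j=l,l-1,\dots,1$. This gives $f=v_l+\dq u_l$ on $\Omega_1$, with
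$$\|v_l\|_{\vp_1}\le C2^{-l},\qquad\|u_l\|_{\vp_1}\le C\sum_{j\ge1}2^{-j}j^{N'}<\infty.$$
A weak limit $u$ of $(u_l)$ lies in $L^2(\vp_1)$ and solves $\dq u=f$ on $M_{c_1}$.

\smallskip
\emph{Step 2: all of $M$.} We may assume $\Phi\ge0$. By Step 1, $f=\dq u_j$ on $M_{j+1}$ with $u_j\in L^2(\vp_1)$, for each $j\ge0$. Let $\chi_j$ be a partition of unity on $[0,\infty)$ with $\chi_j$ supported in $(j-1,j+1)$, and put $y=\sum\chi_j(\Phi)u_j$. Then
$$f-\dq y=\dq\Phi\wedge a,\qquad a=-\sum\chi_j'(\Phi)u_j\in L^2_{loc}(\vp_1).$$
Choose a smooth increasing $\sigma$ with $\sigma''\ge1$ that grows so fast that $a\in L^2(\kappa)$, where $\kappa=\vp_1+\sigma(\Phi)$. We have $\dd\sigma(\Phi)\succeq i\partial\Phi\wedge\dq\Phi$. On each regular sublevel set, regularize $\vp_1$ by Lemma~\ref{lem:reg}, and apply Lemma~\ref{lem:dbar} with $\theta_\nu=\dq\Phi$, $\tau_\nu=A_\nu=1$ and $b_\nu=0$. We get $w_c$ on $M_c$ with $\dq w_c=f-\dq y$ and $\|w_c\|_\kappa^2\le2\|a\|_\kappa^2$. If $w$ is a weak limit as $c\to\infty$, then $y+w$ is the required primitive.
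\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inj}]
Take $L=F\otimes G$, $\vp=\phi+\lambda$ and $\psi=\log|s|^2-\lambda$. The weights
$$\vp+\psi=\phi+\log|s|^2,\qquad\vp+(1+\delta)\psi=\phi-\delta\lambda+(1+\delta)\log|s|^2$$
are $q$-semipositive. Multiplication by $s$ identifies $\K_M(F,\phi)$ with $\K_M(L,\vp+\psi)$, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The optimal estimate}

Since the target of \eqref{eq:res} need not be Hausdorff, a weak limit of extensions of $[g]$ could a priori restrict to another class. The next lemma will exclude this.

\begin{lem}\label{lem:sob}
Let $D\subset\C^n$ be the unit ball. Near $\overline D$, let $\vp_1$ and $\vp_2=\vp_1+\delta\psi$ be psh, with $\psi\le0$ and $\I(\vp_1)=\I(\vp_2)$. Then each closed $(n,p)$-form $f\in L^2(D,\vp_1)$, $p\ge1$, equals $\dq h$ with
$$\|h\|_{\vp_1}\le C\,\|f/(1-\psi)\|_{\vp_1},$$
where $C$ is independent of $f$.
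\end{lem}

\begin{proof}
Let $\vp_1^\nu\downarrow\vp_1$ be smooth and psh. Put $d_\nu=1+\nu^{-1}-|z|^2$ and $\kappa_\nu=\vp_1^\nu-d_\nu^{1/2}$, so that $\dd\kappa_\nu\ge\frac12d_\nu^{-1/2}\dd|z|^2$. The minimal solution of $\dq h_\nu=f$ in $L^2(\kappa_\nu)$ has the form $h_\nu=\dq^*\alpha_\nu$ with $\dq\alpha_\nu=0$. Thus $\|h_\nu\|^2_{\kappa_\nu}=\langle f,\alpha_\nu\rangle_{\kappa_\nu}$. By the Morrey--Kohn--H\"ormander inequality \cite{H}, each coefficient $\beta_\nu$ of $\alpha_\nu$ satisfies
$$\|\dq\beta_\nu\|_{\kappa_\nu}+\|d_\nu^{-1/4}\beta_\nu\|_{\kappa_\nu}\le C\|h_\nu\|_{\kappa_\nu}.$$
In particular $\|h_\nu\|_{\kappa_\nu}$ is bounded, and we may assume that it converges to a number $E$. By \eqref{eq:weak} we get weak limits $h$ and $\alpha$ with $\dq h=f$, $\|h\|_\kappa\le E$ and $E^2=\langle f,\alpha\rangle_\kappa$, where $\kappa-\vp_1$ is bounded. Each coefficient $\beta$ of $\alpha$ satisfies
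\begin{equation}\label{eq:beta}
\|\dq\beta\|_{\vp_1}+\|(1-|z|^2)^{-1/4}\beta\|_{\vp_1}\le CE.
\end{equation}

Cover $\{|z|\le1-3r\}$ by balls of radius $r$ whose doubles lie in $D$ and have bounded overlap. On each double, (H) gives $\beta=H+v$ with $H$ holomorphic and $\|v\|_{\vp_1}\le Cr\|\dq\beta\|_{\vp_1}$. Apply Lemma~\ref{lem:hol} to $H$, and the second term of \eqref{eq:beta} to the layer $\{|z|>1-3r\}$. This yields
$$\int_{\{\psi<-t\}}|\beta|^2e^{-\vp_1}\le CE^2\big(r^{1/2}+r^{-2n-2}e^{-\delta t}\big).$$
With $r=e^{-\delta t/(2n+3)}$, the right side decays exponentially in $t$. Hence $\|(1-\psi)\alpha\|_{\vp_1}\le CE$, and so $E^2=\langle f,\alpha\rangle_\kappa\le CE\,\|f/(1-\psi)\|_{\vp_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
We use the notation \eqref{eq:S} with $\vp_0=\vp$. After adding a small multiple of $(1-x)^{-2}$ to $k$, it suffices to prove the last assertion of the theorem. By Theorem~\ref{thm:main}, $\dq g$ has a primitive in $L^2_{loc}(\vp_1)$. Subtracting it changes neither $[g]$ nor $|g|_\psi$, so we may assume that $\dq g=0$.

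Taking $a=1/T$ in the definition of $|g|_\psi$ shows that the integral of $|g|^2e^{-\vp_1}$ over $K\cap\{\psi>-T\}$ is $O(T)$. As $\sum2^jk(-2^j)<\infty$, it follows that
\begin{equation}\label{eq:fin}
|g|^2k(\psi)e^{-\vp_1}\in L^1_{loc}(M).
\end{equation}

\emph{Step 1: sublevel sets.} We choose the auxiliary functions by the method of B\l ocki \cite{Bl} and Guan--Zhou \cite{GZ2}. Let $G_0>k(0)/\delta$, and for $x\le0$ put
$$G=G_0+\int_x^0k,\quad H=\frac{G_0}\delta+\int_x^0G,\quad\sigma=-\log G,\quad\tau=\frac HG,\quad A=\frac Gk-\tau.$$
The function $G^2-Hk$ is positive at $0$ and has derivative $-Gk-Hk'<0$. Hence $A>0$, $\tau'=-A\sigma'<0$ and $\tau\ge1/\delta$. Moreover,
\begin{equation}\label{eq:ode}
\tau\sigma'-\tau'=1,\qquad\tau\sigma''-\tau''=(\tau')^2/A,\qquad e^{-\sigma}/(\tau+A)=k.
\end{equation}

Fix a smooth function $\beta\ge0$ with support in $[-1,0]$ and integral $1$. For $t>0$, define $\rho$ by $\rho''(x)=\beta(x+t)$ and $\rho(x)=x$ for $x\ge-t$. Then $0\le\rho'\le1$ and $\rho(x)\ge\max(x,-t-1)$. On a regular sublevel set $\Omega$, use Lemma~\ref{lem:reg} and put
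$$x_\nu=\rho(\psi^\nu),\qquad\kappa_\nu=\vp_1^\nu+\sigma(x_\nu),\qquad\tau_\nu=\tau(x_\nu),\qquad A_\nu=A(x_\nu).$$
By \eqref{eq:ode}, the left side of \eqref{eq:curv} equals
$$\tau_\nu\,\dd\vp_1^\nu+\rho'(\psi^\nu)\,\dd\psi^\nu+\rho''(\psi^\nu)\,i\partial\psi^\nu\wedge\dq\psi^\nu.$$
Since $0\le\rho'/\tau_\nu\le\delta$, \eqref{eq:curv} holds with $\theta_\nu=\rho''(\psi^\nu)^{1/2}\dq\psi^\nu$ and with $\tau_\nu\mu_\nu$ in place of $\mu_\nu$. Apply Lemma~\ref{lem:dbar} to
$$\dq\big((1-\rho'(\psi^\nu))g\big)=\theta_\nu\wedge a_\nu,\qquad a_\nu=-\rho''(\psi^\nu)^{1/2}g.$$
The integrands $|a_\nu|^2e^{-\kappa_\nu}$ are dominated by $Ce^t|g|^2e^{-\vp_0}$. In the limit we get a form $w$ such that $U_t=(1-\rho'(\psi))g-w$ is closed on $\Omega$ and
$$\int_\Omega|w|^2k(\rho(\psi))e^{-\vp_1}\le G(-\infty)\,S(t),\qquad S(t)=\int_\Omega\beta(\psi+t)|g|^2e^{-\vp_1}.$$
In particular, $U_t-g\in L^2(\Omega,\vp_1)$. By Fubini's theorem,
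$$a\int_0^\infty S(t)e^{-at}dt\le ae^a\int_\Omega|g|^2e^{-\vp_1+a\psi},$$
so $\liminf_{t\to\infty}S(t)\le|g|_\psi^2$. By \eqref{eq:fin}, the term $(1-\rho'(\psi))g$ is negligible as $t\to\infty$. Since $k(\rho(\psi))\ge k(\psi)$, we conclude that
$$\liminf_{t\to\infty}\int_\Omega|U_t|^2k(\psi)e^{-\vp_1}\le\Big(G_0+\int_{-\infty}^0k\Big)|g|_\psi^2.$$

\emph{Step 2: the limit and its class.} Let $\Omega$ exhaust $M$, let $G_0\downarrow k(0)/\delta$, and choose $t$ accordingly. We get closed forms $U_j$ that converge weakly on compact sets to a closed form $U$ with the required estimate. As $k(x)\ge c(1-x)^{-2}$, we have $U\in L^2(\vp_0)$. On each compact set, $U_j-g$ lies in $L^2(\vp_1)$ for large $j$, and $(U_j-g)/(1-\psi)$ is bounded in $L^2(\vp_1)$ by \eqref{eq:fin}.

If $q=0$, then $U-g$ is a section of $\K_M(L,\vp_1)$, because coherent subsheaves are closed under locally uniform limits. Let $q\ge1$. Locally we can arrange \eqref{eq:equal} by decreasing $\delta$, and make the weights psh by adding a smooth function. Apply Lemma~\ref{lem:sob} to $U_j-g$ on the members $D_l$ of a locally finite cover by coordinate balls, and pass to the limit. This gives $U-g=\dq h_l$ on $D_l$, with $h_l\in L^2(\vp_1)$. With a partition of unity $\chi_l$,
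$$U-g=\dq\Big(\sum\chi_lh_l\Big)-\sum\dq\chi_l\wedge h_l.$$
The last sum is closed and lies in $L^2_{loc}(\vp_1)$. So $[U]$ and $[g]$ have the same image under \eqref{eq:res}.
\end{proof}

\subsection{Extension of $L^2$-cohomology classes from a singular hypersurface}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Let $L=F\otimes[V]$, $\vp=\phi+\lambda$ and $\psi=\log|s|^2-\lambda$. Multiplication by $s$ gives inclusions
$$\mathcal F:=\K_M(F,\phi)\subset\A\subset\mathcal G:=\K_M(L,\vp).$$
By Corollary~\ref{cor:inj}, $H^{q+1}(M,\mathcal F)$ injects into $H^{q+1}(M,\mathcal G)$, and hence into $H^{q+1}(M,\A)$. So $\Psi_V$ is surjective by the long exact sequence of \eqref{eq:adj}.

For the estimate, apply Lemma~\ref{lem:cech}(a) to $u$, with $W=V$ and $\Omega=\Omega'=M$. We get $u=\Lambda\xi_r+\dq h_r$, where $\Lambda\xi_r$ is bounded and $h_r\to0$ in $L^2(\phi)$ as $r\to0$. Thus $\Lambda\xi_r\to u$ weakly. By Mazur's lemma, a finite convex combination $u'$ of these forms is as close to $u$ in norm as we wish. By \eqref{eq:adj} and Cartan's Theorem B, $\xi_r$ lifts to a cochain $\tilde\xi_r$ of $\A$. Let $g$ be the corresponding convex combination of the forms $s\Lambda\tilde\xi_r$. It represents the image of $[u]$ in $H^q(M,\mathcal G/\mathcal F)$.

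Along $V^*$ we have $|g|^2=|ds|^2|u'|^2+|g^\perp|^2$, where $g^\perp$ is the component divisible by $d\bar s$. To remove it, choose a smooth $(0,1)$-vector field $Z$ on $M\setminus\Sing V$ which is locally $\bar sZ_0$, with $Z_0$ normal to $V$ and $Z_0\bar s=1$ on $V^*$. Let $0\le\chi\le1$ be smooth and vanish near $\Sing V$. Then $g'=g-\dq(\chi Z\lrcorner\,g)$ represents the same class as $g$, and equals $g-\chi g^\perp$ along $V^*$. Lemma~\ref{lem:siu} gives
$$|g'|_\psi^2\le2\pi\|u'\|_\phi^2+2\pi\int_{V^*}(1-\chi)^2|g^\perp|^2|ds|^{-2}e^{-\phi}.$$
The function $|g^\perp|^2|ds|^{-2}e^{-\phi}$ is locally integrable on $V$. So the last integral is arbitrarily small if $\chi=1$ outside a thin enough neighborhood of $\Sing V$. Theorem~\ref{thm:est} with $k(x)=e^x$ now gives $U$ with the stated bound.

Finally, let $\Xi$ be any preimage of $[u]$ under $\Psi_V$. Its image in $H^q(M,\mathcal G)$ differs from $[U]$ by a class coming from $H^q(M,\mathcal F)$. Correcting $\Xi$ by this class does not change $\Psi_V(\Xi)$.
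\end{proof}

\begin{rem}\label{rem:RSW}
In \cite[Theorem 1.7]{RSW}, the weight $\phi$ is smooth, while the weight $\lambda$ on $[V]$ comes from an embedded resolution and tends to $-\infty$ along its center. The condition $\dd(\phi-\delta\lambda)\succeq0$ makes $\phi-\delta\lambda$ subharmonic, hence locally bounded above. So the center is empty under those hypotheses, and $V$ and $\lambda$ are smooth. Theorem~\ref{thm:V} therefore contains that result, and it puts no restriction on the singularities of $V$.
\end{rem}

\section{Examples for the constant and the curvature condition}\label{sec:ex}

\begin{example}\label{ex:sharp}
Let $T$ be a flat compact torus of dimension $n-1$, and let $M=\C\times T$, $V=\{0\}\times T$ and $s=z$. Take trivial bundles, with
$$\lambda=\tfrac1j\log(1+|z|^{2j}),\qquad\phi=\delta\lambda,\qquad\vp=\phi+\lambda,\qquad\psi=\log|z|^2-\lambda.$$
Let $u$ be an $(n-1,q)$-form on $T$ with constant coefficients and norm $1$. Put $g=dz\wedge u$, so that $|g|_\psi^2=2\pi$. For a closed form $U$, the function $h(z)=\int_{\{z\}\times T}\langle U,g\rangle$ is entire and depends only on $[U]$. If $[U]$ restricts to $[g]$, then $h(0)=1$. As the weights are radial,
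$$\int_M|U|^2k(\psi)e^{-\vp-\psi}\ge\int_\C k(\psi)e^{-\delta\lambda}\,\frac{i\,dz\wedge d\bar z}{|z|^2}.$$
As $j\to\infty$, we have $\lambda\to\max(\log|z|^2,0)$, and the right side tends to $2\pi\big(k(0)/\delta+\int_{-\infty}^0k\big)$. Hence the constants in Theorems~\ref{thm:V} and~\ref{thm:est} cannot be lowered, for any $n$, $q$, $\delta$ and $k$.
\end{example}

\begin{example}
Let $V$ be a point in a compact Riemann surface $M$, and let $F$ be trivial with $\phi=0$. By the residue theorem, $\Psi_V=0$ for $q=0$. So $\delta=0$ cannot be allowed in Theorems~\ref{thm:V} and~\ref{thm:main}.
\end{example}

\begin{thebibliography}{CDM}

\bibitem[B]{B}{\sc B.\ Berndtsson}, $L^2$-extension of $\dq$-closed form, {\em Illinois J. Math.} {\bf 56} (2012), 21--31.

\bibitem[Bl]{Bl}{\sc Z.\ B\l ocki}, Suita conjecture and the Ohsawa--Takegoshi extension theorem, {\em Invent. Math.} {\bf 193} (2013), 149--158.

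\bibitem[CDM]{CDM}{\sc J.\ Cao, J.-P.\ Demailly, S.\ Matsumura}, A general extension theorem for cohomology classes on non reduced analytic subspaces, {\em Sci. China Math.} {\bf 60} (2017), 949--962; arXiv:1703.00292.

\bibitem[C]{C}{\sc T.\,O.\,M.\ Chan}, A new definition of analytic adjoint ideal sheaves via the residue functions of log-canonical measures I, arXiv:2111.05006.

\bibitem[CR]{CR}{\sc J.\ Chen, S.\ Rao}, $L^2$ extension of $\dq$-closed forms on weakly pseudoconvex K\"ahler manifolds, arXiv:2009.14101.

\bibitem[D]{D}{\sc J.-P.\ Demailly}, Estimations $L^2$ pour l'op\'erateur $\dq$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 15} (1982), 457--511.

\bibitem[FM]{FM}{\sc O.\ Fujino, S.\ Matsumura}, Injectivity theorem for pseudo-effective line bundles and its applications, arXiv:1605.02284.

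\bibitem[GL]{GL}{\sc Q.\ Guan, Z.\ Li}, Analytic adjoint ideal sheaves associated to plurisubharmonic functions, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} {\bf 18} (2018).

\bibitem[GZ1]{GZ1}{\sc Q.\ Guan, X.\ Zhou}, A proof of Demailly's strong openness conjecture, {\em Ann. of Math.} {\bf 182} (2015), 605--616.

\bibitem[GZ2]{GZ2}{\sc Q.\ Guan, X.\ Zhou}, A solution of an $L^2$ extension problem with an optimal estimate and applications, {\em Ann. of Math.} {\bf 181} (2015), 1139--1208.

\bibitem[G]{G}{\sc H.\ Guenancia}, Toric plurisubharmonic functions and analytic adjoint ideal sheaves, arXiv:1011.3162.

\bibitem[H]{H}{\sc L.\ H\"ormander}, $L^2$ estimates and existence theorems for the $\dq$ operator, {\em Acta Math.} {\bf 113} (1965), 89--152.

\bibitem[Ka]{Ka}{\sc H.\ Kazama}, $\dq$-cohomology of $(H,C)$-groups, {\em Publ. Res. Inst. Math. Sci.} {\bf 20} (1984), 297--317.

\bibitem[Ko]{Ko}{\sc V.\ Koziarz}, Extensions with estimates of cohomology classes, {\em Manuscripta Math.} {\bf 134} (2011), 43--58.

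\bibitem[L]{L}{\sc Z.\ Li}, A note on multiplier ideal sheaves on complex spaces with singularities, arXiv:2003.11717.

\bibitem[MV]{MV}{\sc J.\,D.\ McNeal, D.\ Varolin}, $L^2$ extension of $\dq$-closed forms from a hypersurface, arXiv:1502.08054.

\bibitem[O]{O}{\sc T.\ Ohsawa}, On a curvature condition that implies a cohomology injectivity theorem of Koll\'ar--Skoda type, {\em Publ. Res. Inst. Math. Sci.} {\bf 41} (2005), 565--577.

\bibitem[QZZ]{QZZ}{\sc C.\ Qing, X.\ Zhou, L.\ Zhu}, Optimal $L^2$ extension of cohomology classes and positivity of higher direct images, arXiv:2612.01993.

\bibitem[RSW]{RSW}{\sc J.\ Ruppenthal, H.\ Samuelsson Kalm, E.\ Wulcan}, Adjunction for the Grauert--Riemenschneider canonical sheaf and extension of $L^2$-cohomology classes, arXiv:1211.3660.

\bibitem[ZZ1]{ZZ1}{\sc X.\ Zhou, L.\ Zhu}, Extension of cohomology classes and holomorphic sections defined on subvarieties, arXiv:1909.08822.

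\bibitem[ZZ2]{ZZ2}{\sc X.\ Zhou, L.\ Zhu}, A generalized Siu's lemma, {\em Math. Res. Lett.} {\bf 24} (2017).

\end{thebibliography}
\end{document}
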